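# Source coding within $N^{1/3-c}$ bits of the Shannon bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct lossy compressors for memoryless sources, biased or unbiased, whose output on $N$ letters exceeds the Shannon bound by $O(N^{1/3-c})$ bits, where $c>0$ is an absolute constant. The best published guarantee for a fast encoder is $N^{1/2+\varepsilon}$ bits. Our decoder solves one linear system over $\mathbb F_2$, and our encoder runs in quasi-polynomial time. The reconstruction is selected in a short sequence of rounds. Under staggered hashing, the information carried by the rounds follows a discrete Burgers equation, whose dissipation takes the exponent below $1/3$.

---

A lossy compressor must select, among exponentially many codewords, one that lies close to its input. Battaglia, Braunstein, Chavas and Zecchina [1] took as codewords the clusters of a $K$-SAT formula and selected one by externally forced Survey Propagation. Their evidence was numerical and left a gap of order $N$ bits to the Shannon bound. Other sparse graphs later narrowed the gap [2], and polar codes closed it to leading order with a provably fast encoder [3].

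What remains is the size of the excess. With exhaustive search it is of order $\log N$ bits [4]. For polar codes it is a power of $N$ [5]. Large random kernels bring the exponent down to $1/2+\varepsilon$ in channel coding [6], and the method extends to lossy compression [7]. We know of no published code for Hamming distortion that goes below $\sqrt N$ with a polynomial or quasi-polynomial encoder.

This letter addresses two questions:

(i) In how few rounds can a reconstruction be sampled, if each round is to reduce to linear algebra?

(ii) Can such a sampler be turned into a compressor that loses only a few bits per round?

We show that $O(N^{1/3-c})$ rounds suffice, at a polylogarithmic loss each. The outcome is an algorithmic form of the type covering lemma [8].

**Theorem.** *There is an absolute constant $c>0$ with the following property. Fix two finite alphabets, and let $P$ be a joint type of length $N$ with mutual information $I(P)$. There is a code that maps every word $\xi$ of type $P_X$ to at most*
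$$N I(P)+O(N^{1/3-c})$$
*bits, from which the decoder recovers a word $\sigma$ such that $(\xi,\sigma)$ has joint type $P$. The description of the code and the decoding time are polynomial in $N$. The encoding time is $2^{(\log N)^{O(1)}}$.*

Several ingredients are borrowed. Recursive combining and splitting, with sequential sampling, come from polar coding [3,6], and blocks are staggered in [9]. Hashing whole prefixes is sequential random binning [10]. Linear algebra is used in [11] to exploit free variables whose positions the decoder does not know. Equation (7) below is a lattice form of Brenier's transport-collapse scheme [12], and our energy balance is an analogue of the Kármán–Howarth relation of turbulence [13].

Logarithms are binary. We put
$$B=\lceil\log^3N\rceil,\quad w_0=\log^4N,\quad \Gamma=\lceil\log^{14}N\rceil,\quad T_0=\lceil\log^{40}N\rceil .$$
The symbols $C,C_1,c_1$ denote absolute positive constants. The parameters $m,a,J,\ell,\kappa,\lambda$ introduced below are fixed before $N\to\infty$, and $O(\cdot)$ and $o(\cdot)$ may depend on them. The construction has depth $O(\log N)$. Each operation multiplies error probabilities by $N^{O(1)}$ and adds $N^{O(1)}2^{-B}$. All errors therefore stay below $2^{O(\log^2N)-B}$, and we call them *negligible*.

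A letter is a pair $(X,Y)$ with law $P$. As in [14], we write $Y$ as a function $f$ of $b=\lceil3\log N\rceil$ bits, where $|f^{-1}(y)|$ is $2^bP_Y(y)$ rounded up or down. Given $(X,Y)$, the bits are uniform on $f^{-1}(Y)$. For a block of independent letters, let $Z$ collect all these bits, together with any number of independent fair *dummy* bits, and let $|Z|$ be its length. If $N$ letters have joint type exactly $P$, then
$$-\log\Pr(Z\mid X)=|Z|-NI(P)+o(1).\tag{1}$$

A *system* with $T$ rounds is a sequence $U_1,\dots,U_T$ of linear images of $Z$ which together determine $Z$. The linear maps depend on public randomness $\omega$, independent of $(X,Z)$. Rounds may be empty.

A *model* is an algorithm that takes $\omega$, $X$ and any prefix $u_{<t}$, and returns a law $q(\cdot\mid u_{<t})$. This law must be an explicit mixture of at most $M$ uniform distributions on affine subspaces. The resulting law of $(\omega,X,U)$ must be negligibly far from the true one in total variation. Weights are kept to $N$ binary digits. If two laws are negligibly far apart, their log-probabilities differ by at most 1 outside a negligible event.

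The information in round $t$ is $i_t=-\log q(U_t\mid U_{<t})$. A *profile at scale $w$* is a random sequence $(x_t)_{t\in\mathbb Z}$, zero outside the rounds, such that outside a negligible event
$$i_t=c_t+w\,x_t\quad\text{for all }t,$$
where $c_t$ depends only on $\omega$. We always have $T_0\le T\le\sqrt N$ and $w_0\le w=O(w_0)$. Write $\nabla_dx_t=x_{t+d}-x_t$. A random sequence is *$\kappa$-regular* if
$$\|\nabla_dx_t\|_p\le\kappa\,(p^3+p\,d^{3/5})\qquad(t\in\mathbb Z,\ d\ge1,\ p\ge2).\tag{2}$$

We use two operations on systems. A *merge* takes $m$ independent copies and delays each by an independent public integer, uniform in $\{0,\dots,W-1\}$. It then concatenates simultaneous rounds. The product of the models is a model with $M^m$ components. Let $\hat x$ denote a randomly delayed copy of $x$. Since informations add, the merged system has the profile
$$x'=m^{-1/2}\sum_{j=1}^m\big(\hat x^{(j)}-\mathbb E\hat x\big)$$
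at scale $w\sqrt m$.

**(A)** *If $\hat x$ is $\kappa$-regular, then $\|\nabla_dx'_t\|_2\le\|\nabla_d\hat x_t\|_2$ and*
$$\begin{aligned}\|\nabla_dx'_t\|_p&\le Cp\,\|\nabla_d\hat x_t\|_2+C\kappa m^{-1/4}(p^3+pd^{3/5}),\\ |\mathbb E(\nabla_dx'_t)^3|&\le C\kappa^3m^{-1/2}d^{9/5}.\end{aligned}\tag{3}$$
*In particular, $x'$ is $C\kappa$-regular.*

Second and third moments of independent centered variables add, so only the $p$-norm needs proof. We may take $p\ge4$ even. Let $\chi$ be one centered increment of $\hat x$, and put
$$\beta=m^{1/2}\|\chi\|_2+2\kappa m^{1/4}(p^2+d^{3/5}).$$
Then $m\,\mathbb E|\chi|^s\le(s\beta)^s\le s!(e\beta)^s$ for $s=2$ and for $4\le s\le p$. The same bound follows for $s=3$ by Cauchy–Schwarz. Expand the $p$th power of the sum of the $m$ copies. Terms containing a first power vanish, and $p$ has at most $2^p$ compositions. The expectation is thus at most $p!(2e\beta)^p$. ∎

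The second operation, a *shear*, reveals each round gradually. Its parameters are an integer $a\ge1$ and a real $J>0$, and we put $\mu=aJ$ and $\Delta=\lceil T^{0.8}\rceil$. Extend the rounds to $-\Delta\le t\le T+\Delta$, and append $N^2$ dummy bits to each. This changes only the $c_t$.

Draw a public phase $\theta$ uniformly in $[0,J)$. For $-2a\Delta\le s\le a(T+2\Delta)$, choose integers $H_t(s)$ whose partial sums over $t$ are within 1 of those of
$$H_t^*(s)=c_t+w\,(Js-\mu t-\theta).\tag{4}$$
Attach to each $t$ a public stream of independent, uniformly random parity checks of the whole prefix $U_{\le t}$. The new rounds $V_s$ are defined so that $V_{\le s}$ consists of the first $H_t(s)$ parities of every stream $t$. One last round reveals $U$.

Outside a negligible event, the bounds below place $H_t(s)$ between 0 and $|U_t|+N^2$. If this fails, we release no parities. A shear thus at most doubles the total length, up to an additive $O(N^3)$, so all lengths stay polynomial.

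To describe the new profile, let $x$ be $\kappa$-regular and define
$$\rho_t=\sup_{v\in\mathbb Z}\big(|x_{t+v}-x_t|-\mu|v|/2\big).$$
Then
$$\|\rho_t\|_p\le\kappa'p^3,\qquad\kappa'=\kappa'(\kappa,\mu).\tag{5}$$
Indeed, $\rho_t$ is at most $p^3$ plus the largest $|\nabla_vx_t|$ that exceeds $p^3+\mu|v|/2$. By (2), $\|\nabla_vx_t\|_{5p}\le C\kappa p^{6/5}(p^3+|v|)^{3/5}$. Markov's inequality bounds the $p$th moment of the term $v$ by $O(1)^pp^{6p}(p^3+|v|)^{-p}$. These bounds sum to $O(p^3)^p$.

Taking $p=B$ in (2) and (5), we find that outside a negligible event $\rho_t=O(B^3)$ in every round and
$$\mathcal G:\quad\max_t|x_t|\le T^{0.7}.$$

Let $z_t=x_t+\mu t$. Let $\tilde z_t=\tilde x_t+\mu t$ be the slopes of the greatest convex minorant of the partial sums of $z$. The sequence $\tilde z$ is nondecreasing and satisfies $\min_{j\ge t}z_j\le\tilde z_t\le\max_{j\le t}z_j$. Hence
$$|\tilde x_{t+v}-x_t|\le\rho_t+\mu|v|/2\qquad(v\in\mathbb Z).\tag{6}$$
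On $\mathcal G$ we have $|\tilde x_t|\le3T^{0.7}$, and $\tilde x$ vanishes beyond distance $O(T^{0.7})$ from $[1,T]$. Finally, set
$$y_s=\sum_t\int_0^{\tilde x_t}\mathbf 1[\,at+k(v)=s\,]\,dv,\qquad k(v)=\Big\lceil\frac{v+\theta}{J}\Big\rceil .\tag{7}$$
Thus each horizontal slice of the profile is delayed in proportion to its height.

**(B)** *If the old model has $M=2^{O(\Gamma^2)}$, the sheared system has a model with at most $2^{C\Gamma^2}$ components, slower by a factor $2^{O(\Gamma^2)}$. It has a profile at scale $w$ that equals $y+o(1)$, uniformly in $s$, on a sub-event of $\mathcal G$ with negligible complement, and equals zero elsewhere.*

We may assume that $U$ has exactly the law $q$. Let $I_\tau=\sum_{t\le\tau}i_t$, where $\tau$ may also denote the empty prefix. We claim that outside a negligible event
$$-\log\Pr(V_{\le s})=\min_\tau\Big(I_\tau+\sum_{t>\tau}H_t(s)\Big)+O(B),\tag{8}$$
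with the probability conditional on $X$ and all public randomness.

A sequence that first differs from $U$ in round $\tau+1$ has the same parities with probability $2^{-\sum_{t>\tau}H_t(s)}$. Such sequences have total weight at most $2^{-I_\tau}$. Summing over $\tau$ and applying Markov's inequality gives "$\ge$". Conversely, given $U_{\le\tau}$, the remaining parities take at most $2^{\sum_{t>\tau}H_t(s)}$ values. Their information exceeds that exponent by $B$ with probability at most $2^{-B}$. This gives "$\le$".

By (4), the minimum in (8) is $\sum_tH^*_t(s)+wG_s(x)+O(1)$, where
$$G_s(x)=\min_\tau\sum_{t\le\tau}(z_t+\theta-Js)=\sum_t\min(0,\tilde z_t+\theta-Js).\tag{9}$$
The last expression shows that $G_s(x)-G_s(0)=\sum_{s'\le s}y_{s'}$. At the largest $s$ this equals $\sum_tx_t$, so the information in the round that reveals $U$ is public up to $O(B)$. Since $B/w=o(1)$, the claim about the profile follows once we have a model.

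To build the model, fix $s$ and consider the margins $\gamma_t(s)=i_t-H_t(s)$. Since $w\rho_t=o(\Gamma)$, outside a negligible event
$$\gamma_{t+d}-\gamma_t\ge d-\Gamma\quad(d\ge1),\qquad \gamma_{t+1}-\gamma_t\le\Gamma,\qquad 0\le\gamma_t(s-1)-\gamma_t(s)\le\Gamma .$$
Stop $U$ after the first round $\tau$ with $\gamma_\tau(s)\ge2\Gamma$, or at its end if there is none. If this happens in the very first round, whose margin is public, take the empty prefix instead. That is the case at the smallest $s$. Then
$$\gamma_t(s)\ge\Gamma\ \ (t>\tau),\qquad\gamma_t(s-1)\le4\Gamma\ \ (t\le\tau),\qquad\gamma_t(s-1)\le-\Gamma\ \ (t\le\tau-6\Gamma).$$

The leftover hash lemma [15] says that $H$ random parities of a measure with atoms at most $2^{-H-\Gamma}$ are within $2^{-\Gamma/2}$ of uniform, jointly with the checks. The event $t>\tau$ is determined by $U_{<t}$. We may therefore replace the parities of the streams $t>\tau$ by fresh fair bits, starting from the last stream, at negligible cost.

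After this replacement, a stopped prefix $u_{\le\tau}$ consistent with $V_{<s}$ has posterior weight proportional to
$$q(u_{\le\tau})\,2^{-\sum_{t>\tau}H_t(s-1)} .$$
Given that prefix, each bit of $V_s$ is either determined or free. This is a mixture of the required kind. Restricting it to a list of prefixes computed from $V_{<s}$ changes it, on average, by the probability that the list misses the true prefix.

To compute the list, try every $\tau$ and extend prefixes one round at a time. Keep only values that match the known parities and pass the following test.

- For $t\le\tau-6\Gamma$, require information at most $H_t(s-1)-\Gamma$. Discard a prefix with more than one extension.
- For the remaining $t\le\tau$, require information at most $H_t(s-1)+4\Gamma$. Discard a prefix with more than $2^{5\Gamma}$ extensions.

Along the true prefix, the expected numbers of false extensions are at most $2^{-\Gamma}$ and $2^{4\Gamma}$ respectively. So the true prefix survives outside a negligible event, and the list has at most $3T\,2^{30\Gamma^2}$ entries. We retain those that are stopped prefixes, and return the uniform law if there are none.

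A value of information at most $g$ lies in a component of dimension at most $g$. The extensions are therefore found by solving the parity equations in each such component. We abandon a prefix if this yields more than $M2^{5\Gamma}$ solutions, which is again negligible for the true one. The same search, with $\tau$ the last round, finds $U$ before it is revealed. Summing the errors over $s$ proves (B). ∎

We next bound the increments after a shear. Let $\hat y$ be the new profile, delayed uniformly over $W\ge\lambda aT$ values, where $\lambda>0$.

**(C)** *For a constant $\kappa''$ depending only on $\kappa,\mu,\lambda$,*
$$\|\nabla_d\hat y_s\|_p\le\frac{\kappa''}{a}\big(p^3+p\,(d/a)^{3/5}\big).\tag{10}$$
*If $W=aT$ and $d\le a$, then also*
$$\mathbb E(\nabla_d\hat y_s)^2\le C\,\frac{\mu^2d}{a^3}\,\sup_t\mathbb E(1+\rho_t/\mu)^3 .\tag{11}$$

Work on $\mathcal G$. The $o(1)$ in (B) is absorbed into the constants. Let $\tau(s)$ be the last $t$ with $\tilde z_t+\theta\le Js$, and let $\tau_0(s)=s/a+O(1)$ be its value for $x=0$. By (9),
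$$\tau_0(s-1)-\tau(s)\le y_s/J\le\tau_0(s)-\tau(s-1).$$
By (6), for all $s'$ and $t'$,
$$|\tau(s')-t'|\le1+\frac2\mu\big(|Js'-\theta-\tilde z_{t'}|+2\rho_{t'}\big).$$
Put $t=\tau(s)$, so that $0\le Js-\theta-\tilde z_t\le2\mu+2\rho_t$, and put $t'=t+\lfloor d/a\rfloor$. Compare $\tau(s-1)$ with $t$, and compare $\tau(s+d-1)$ and $\tau(s+d)$ with $t'$. This gives
$$|\nabla_dy_s|\le\frac Ca\big(\mu+\rho_t+\rho_{t'}+|x_{t'}-x_t|\big).$$
Each $t$ arises from at most $Ca(1+\rho_t/\mu)$ values of $s$. Only a fixed set of at most $CT$ values of $t$ can give a nonzero increment. Sum the $p$th powers over $s$, apply Cauchy–Schwarz with (2) and (5), and divide by $W$. This proves (10).

For $d\le a$ the bound becomes $CJ(1+\rho_t/\mu)$, because $\rho_{t+1}\le2\rho_t+\mu$. Moreover, the increment vanishes unless $\tau$ or $\tau_0$ changes on $[s-1,s+d]$. That leaves at most $Cd(1+\rho_t/\mu)$ values of $s$ for each $t$, and (11) follows. ∎

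Estimate (11) explains the exponent $1/3$: multiplying the number of rounds by $a$ makes room for about $a^3$ copies. To do better we must make $\mu$ small while keeping $\rho_t/\mu$ bounded. This requires a profile smoother than a random walk, which we obtain by alternating merges with shears having $a=1$.

Fix a large integer $\ell$ and define the local energy
$$\Phi_t(x)=\sum_{d\ge1}\varphi(d)\,\mathbb E(\nabla_dx_t)^2,\qquad\varphi(d)=(1+|d|/\ell)^{-5/2}.$$
Suppose that $\sup_t\Phi_t\le2\ell$. Compare both $x_t$ and $x_{t+d}$ with the $\ell+d$ entries following $t+d$, and average. This gives $\|\nabla_dx_t\|_2\le C(1+d/\ell)^{3/4}$. By (A), a large enough merge therefore turns any regular profile with $\sup_t\Phi_t\le2\ell$ into a regular profile satisfying
$$\sup_t\Phi_t\le2\ell,\qquad\|\nabla_dx_t\|_{90}\le C(1+d/\ell)^{3/4},\qquad|\mathbb E(\nabla_dx_t)^3|\le J^{-2}d^{9/5}.\tag{12}$$
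The number of copies needed depends only on $\kappa,\ell,J$.

**(D)** *Let $x$ be regular and satisfy (12). Shear with $a=1$ and $J\ge J_0(\ell)$, and delay over $W\ge\lambda T$ values. Then, for large $N$ and all $s$,*
$$\Phi_s(\hat y)\le\frac1W\sum_{s-W<t\le s}\Big[\Phi_t(x)-\frac{c_1\ell}{J}\,\mathbb E|\nabla_1x_t|^3\Big]+\frac{C_1}{\ell J}.\tag{13}$$

We begin with an exact identity. Let $x^\circ$ be a deterministic sequence that is eventually constant in both directions. Let $y^\circ$ be given by (7) with $x^\circ$ in place of $\tilde x$. Write $\Lambda(\zeta)=(1-|\zeta|)_+$. For every integer $u\ge1$,
$$\mathbb E_\theta\sum_s(\nabla_uy^\circ_s)^2=2\sum_t\sum_{d\ge1}\delta^2\!\int_0^1\!(1-r)\big[\Lambda(\zeta-u)+\Lambda(\zeta+u)-2\Lambda(\zeta)\big]dr,\tag{14}$$
where $\delta=\nabla_dx^\circ_t$ and $\zeta=d+r\delta/J$.

To see this, note that
$$\nabla_uy^\circ_s=\sum_t\int_{x^\circ_{t-1}}^{x^\circ_t}\mathbf 1[s<t+k(v)\le s+u]\,dv .$$
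Squaring and summing over $s$ produces the kernel $F(t-t'+k(v)-k(v'))$, with $F(\zeta)=(u-|\zeta|)_+$. Under $\theta$, the difference $k(v)-k(v')$ is an unbiased rounding of $(v-v')/J$ to a neighboring integer. Since $F$ is linear between integers, the averaged kernel is $F(t-t'+(v-v')/J)$.

Put $\Psi_d(\delta)=\delta^2\int_0^1(1-r)F(d+r\delta/J)\,dr$, so that $\Psi_d''(\delta)=F(d+\delta/J)$. Integrating over $v,v'$ and collecting terms gives
$$\sum_{t,t'}\big(\Psi_{t-t'+1}-2\Psi_{t-t'}+\Psi_{t-t'-1}\big)(x^\circ_t-x^\circ_{t'}),$$
where all sums have finitely many nonzero terms. The second difference of $F$ is the bracket in (14), which proves the identity.

We now localize it. Let $\mathcal W=(s-W,s]$, and let $\mathcal W^+$ be this window enlarged by $\Delta$ on each side. Take $x^\circ=\tilde x$ on $\mathcal W^+$, extended by constants. For fixed $u$, on $\mathcal G$, we have $\nabla_uy=\nabla_uy^\circ$ throughout $\mathcal W$, because all delays $k(v)$ are $o(\Delta)$.

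A positive term of (14) requires $d\le u+1+|\delta|/J$. By (6), the pairs that straddle an endpoint $e$ of $\mathcal W^+$ thus contribute $O((u+\rho_e)^4)$. Pairs inside $\mathcal W^+$ that start at $t$ contribute $O((u+\rho_t)^3)$. By (5), the straddling pairs and the pairs starting outside $\mathcal W$ have expected total $O(\Delta)=o(W)$.

Among the negative terms we keep those with $t\in\mathcal W$, $d=1$ and $\delta<0$. Since $\tilde z$ is nondecreasing, $\delta\ge-J$, and each such term equals $-2|\delta|^3/(3J)$.

Multiply by $\varphi(u)$ and sum over $u\le u_0$. By (10), the terms $u>u_0$ of $\Phi_s(\hat y)$ total $O(u_0^{-3/10})$. Let $N\to\infty$ and then $u_0\to\infty$. Write $\bar\varphi$ for the linear interpolation of $\varphi$ between integers, and $\delta_d=\nabla_d\tilde x_t$. Since $\sum_{u\ge1}\varphi(u)\ge\ell/C$, we find that $\Phi_s(\hat y)$ is at most $o(1)$ plus the average over $t\in\mathcal W$ of
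$$2\sum_{d\ge1}\mathbb E\Big[\delta_d^2\int_0^1(1-r)\,\bar\varphi\Big(d+\frac{r\delta_d}{J}\Big)dr\Big]-\frac{\ell}{CJ}\,\mathbb E(\delta_1)_-^3 .\tag{15}$$

By (12),
$$\mathbb E\rho_t^{20}\le\sum_{v\ne0}(J|v|/2)^{-70}\,\mathbb E|\nabla_vx_t|^{90}\le CJ^{-70}.$$
Hence $\|\delta_d-\nabla_dx_t\|_{20}\le CJ^{-2}$ by (6). It follows that $\|\delta_d\|_{20}\le C(1+d/\ell)^{3/4}$ and $|\mathbb E\delta_d^3|\le CJ^{-2}d^{9/5}$.

Taylor's formula, with the interpolation error included, gives
$$\bar\varphi(d+\epsilon)\le\varphi(d)+\epsilon\varphi'(d)+C\varphi(d)\frac{|\epsilon|+\epsilon^2}{(\ell+d)^2}+C(1+|\epsilon|)\,\mathbf 1\big[|\epsilon|>d/2\big].$$
Insert this in (15), with $\epsilon=r\delta_d/J$.

- The constant term gives $\Phi_t(x)+O_\ell(J^{-2})$.
- The linear term is $O_\ell(J^{-2})$, by the bound on $\mathbb E\delta_d^3$. This is why the merges are needed.
- The term in $|\epsilon|$ is at most $CJ^{-1}\sum_d(1+d/\ell)^{-1/4}(\ell+d)^{-2}\le C/(\ell J)$.
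- The term in $\epsilon^2$ is $O_\ell(J^{-2})$. So is the last term, by Markov's inequality with the 20th moment.

Finally, $\mathbb E(\delta_1)_-^3=\frac12(\mathbb E|\delta_1|^3-\mathbb E\delta_1^3)=\frac12\mathbb E|\nabla_1x_t|^3+O(J^{-2})$. These errors depend only on $\ell$ and $J$, and for $J\ge J_0(\ell)$ they total less than $1/(\ell J)$. ∎

We can now answer question (i). Call a system *standard* if it has a $\kappa_0$-regular profile at scale $w_0$ with $\sup_t\Phi_t\le\ell$.

**(E)** *There are absolute constants $\kappa_0,\ell,a$ such that a bounded number of operations turns a standard system with $n$ letters and $T$ rounds into a standard system with $m_*n$ letters and $9aT$ rounds, where $2(9a)^3\le m_*=O(1)$.*

Take $J=\max(J_0(\ell),C_1)$ and $L=\lfloor\ell^2J/C_1\rfloor$. A first merge, without delays, gives a profile $x^{(0)}$ that satisfies (12) and has $\sup_t\Phi_t\le\ell$. Obtain $x^{(j+1)}$ from $x^{(j)}$ by a shear with parameters $(1,J)$, followed by a large merge with $W=\lceil T/L\rceil$.

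By (13), each step raises $\sup_t\Phi_t$ by at most $C_1/(\ell J)$. So (12) can be maintained for $L$ steps, while (A) and (C) preserve regularity. All supports stay within an interval of length $3T$.

Let $\mathcal A$ be the window average in (13), and put $\mathcal D^{(j)}_t=\mathbb E|\nabla_1x^{(j)}_t|^3$. Iterating (13) gives, at every time,
$$0\le2\ell-\frac{c_1\ell}{J}\sum_{j<L}\mathcal A^{L-j}\mathcal D^{(j)} .$$
Sum over an interval of length $3T$ containing all the supports. Since $\mathcal A$ preserves sums, some $j<L$ has
$$\sum_t\mathcal D_t^{(j)}\le CTJ/L\le CT\ell^{-2}.$$
Stop at that step. By Hölder's inequality, $\sum_t\mathbb E(\nabla_1x^{(j)}_t)^2\le CT\ell^{-4/3}$.

One more large merge, with $W=T$, makes this bound uniform in time. By (3) and the triangle inequality, it yields a regular profile $x$ with at most $4T$ rounds and
$$\|\nabla_dx_t\|_{90}\le C\min\big\{d\,\ell^{-2/3},\,(1+d/\ell)^{3/4}\big\}.\tag{16}$$
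A random walk with the same energy would have steps of size $\ell^{-1/2}$, so (16) is the gain we wanted. Let $m_1$ be the number of copies used so far. Both $m_1$ and the regularity constant are bounded in terms of $\kappa_0$ and $\ell$.

Choose $\mu=\ell^{-3/5}$. Then (16) gives $\|\nabla_dx_t\|_{90}\le C\mu\,d^{14/15}$, whence
$$\mathbb E\rho_t^3\le\sum_{v\ne0}(\mu|v|/2)^{-87}\,\mathbb E|\nabla_vx_t|^{90}\le C\mu^3 .$$
Pad to $4T$ rounds and shear with parameters $(a,\mu/a)$. Then merge $m_2=\lfloor\eta a^3\ell^{1/5}/m_1\rfloor$ copies with $W=4aT$, where $\eta>0$ is to be chosen. Pad the result to $9aT$ rounds.

Put $m_*=m_1m_2$. At scale $w_0$, the final profile $x^*$ is $\sqrt{m_*}$ times the merged one. By (10) and (11),
$$\mathbb E(\nabla_dx^*_t)^2\le m_*\,\mathbb E(\nabla_d\hat y_t)^2\le\begin{cases}C\eta\,d/\ell,&d\le a,\\ K a^{-1/5}d^{6/5},&d>a,\end{cases}$$
where $K$ denotes constants independent of $a$. Hence $\Phi_t(x^*)\le C\eta\ell+Ka^{-1/5}$. For $\eta\le1$ and large $a$, (3) also gives
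$$\|\nabla_dx^*_t\|_p\le Cp\,d^{3/5}+Ka^{-1/4}(p^3+pd^{3/5}).$$

We fix the constants in the following order. Take $\kappa_0$ larger than the last $C$. Take $\eta$ so small that $C\eta\le1/2$ in the bound on $\Phi$. Take $\ell$ with $\eta\ell^{1/5}\ge4\cdot9^3$. Finally take $a$ large. Then $x^*$ is standard and $m_*\ge\eta a^3\ell^{1/5}/2\ge2(9a)^3$. ∎

A single letter, placed in the first of $T_0$ rounds, is a standard system. Its model consists of $2^b$ point masses, and its information is $O(\log N)=o(w_0)$. After $j$ applications of (E) we have $n_j\ge(2(9a)^3)^j$ letters and $T_0(9a)^j\le T_0n_j^\alpha$ rounds, where
$$\alpha=\frac{\log 9a}{1+3\log 9a}<\frac13 .$$
Write $N$ as a sum of the $n_j$, each used a bounded number of times, and run these systems one after another. This gives a system on $N$ letters with $T=O(T_0N^\alpha)$ rounds.

At most three merges occur in a row, so $M=2^{O(\Gamma^2)}$ throughout. By (B), the model runs in time $2^{O(\Gamma^2\log N)}$.

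We turn to question (ii). For each round, draw a public, uniformly random square linear system $\mathsf A_tU_t=\mathsf b_t$. Given $X$, the encoder proceeds round by round:

1. It draws a component of $q(\cdot\mid U_{<t})$, say of dimension $d_t$.
2. It sets $k_t=(d_t-B)_+$.
3. It draws $U_t$ uniformly among the points of that component that satisfy the first $k_t$ equations.

These equations have full rank on the component except with probability $2^{-B}$. Since $\mathsf b_t$ is uniform, $U_t$ is then uniform on the component. Up to a negligible error, the encoder therefore produces $U$, and hence $Z$, with the true law.

It transmits the numbers $k_t$, which specify a linear system in $Z$, and the values of the free variables of that system. The decoder recovers $Z$ by Gaussian elimination and applies $f$. As in [1], the message thus addresses a ground state by fixing some of its variables. Here the formula is a set of parity constraints.

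To count the bits, note that the drawn component has weight at least $2^{-B}/M$, except with probability $2^{-B}$. Hence $k_t\ge i_t-\log M-2B$. For fixed $(k_t)$, a system whose rank falls short of $\sum_tk_t$ by $g$ is solvable with probability $2^{-g}$. There are $N^{O(T)}$ sequences $(k_t)$, so outside a negligible event every solvable system has $g=O(T\log N+B)$.

If the letters have joint type $P$, then by (1) the message length is at most
$$|Z|-\sum_ti_t+O(T\Gamma^2)=NI(P)+O(N^\alpha\log^{68}N).$$
This is the bound in the theorem, for any $c<1/3-\alpha$.

It remains to serve every input. Independent letters have joint type exactly $P$ with probability $N^{-O(1)}$ [8], which dominates all negligible errors. Conditioned on its type, $X$ is a uniformly random permutation of any fixed word $\xi$ of that type.

Let a *seed* consist of a permutation, the public matrices, vectors, delays and integers $H_t(s)$, and the encoder's coins. It has polynomial length, and it succeeds on each $\xi$ of type $P_X$ with probability $N^{-O(1)}$. By a union bound, some list of $N^{O(1)}$ seeds contains a successful one for every such $\xi$. The encoder tries them all and sends the index of one that works, at a cost of $O(\log N)$ bits. This proves the theorem. ∎

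Consider now the unbiased binary source with Hamming distortion $0<D<1/2$, and let $h$ be the binary entropy. For a word of weight $pN$, the optimal test channel has mutual information $(h(p)-h(D))_+\le1-h(D)$. Rounding its two error counts down gives a joint type of distortion at most $D$, and changes $NI$ by $O(\log N)$. Sending the weight costs another $O(\log N)$ bits. Therefore *every* binary word is reproduced within distance $DN$ from
$$N\big(1-h(D)\big)+O(N^{1/3-c})$$
bits. The sphere-covering bound requires at least $N(1-h(D))$.

Biased sources are treated in the same way. Let the letters be Bernoulli($p$), with $0<D<p\le1/2$. For a word of weight $p'N$ with $|p'-p|\le N^{-1/3}$, use the distortion $D'$ defined by $h(p')-h(D')=h(p)-h(D)$. The other words have total probability at most $2e^{-2N^{1/3}}$ and may be encoded arbitrarily. The function $p'\mapsto D'$ is smooth, and $p'$ has mean $p$ and variance $O(1/N)$. So the mean distortion is $D+O(1/N)$, at the fixed length $N(h(p)-h(D))+O(N^{1/3-c})$.

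The result is asymptotic and has three limitations. The constant $c$ is very small, and we have not tried to evaluate it. The code is shown to exist but is not explicit. The encoder is quasi-polynomial, hence slower than those of [1,3,6], because the list search in (B) branches at every level. We leave open whether the same excess can be reached in polynomial time, and whether further smoothing can bring it closer to the logarithmic limit.
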